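\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\flushleft\large Thermal Fluctuations of Helium II in a Cavity:\\
Exact Spectra for a Sphere and Line Widths for an Arbitrary Shape\par}
\vspace*{9mm}

Kirilyuk and Zvelindovsky [1] extended the theory of hydrodynamic
fluctuations of confined liquids [2] to superfluid helium in a sphere of
radius $R$. Working to first order in the dissipative coefficients, they
concluded that the wall only makes the wave numbers discrete, so that each
sound line keeps its bulk width, proportional to $R^{-2}$. However, their
modes do not all satisfy the boundary conditions, and the coupling of the
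modes by the wall is lost. For ordinary fluids this coupling is understood:
the exact frequency equation of a spherical resonator is known [3,4], and the
viscous boundary layer has been treated rigorously [5,6]. For helium II the
absorption and conversion of sound at a plane wall are known [7,8], as is a
static surface mode which adds to the Kapitza resistance [9,10]. We know of
no solution of the fluctuation problem for helium in a cavity that obeys all
the boundary conditions.

In this paper we obtain such a solution for the sphere, Eqs.~(15)--(18). It
is exact in the five dissipative coefficients, the thermal expansion and the
heat conductance of the wall. We then prove two limit formulas, (22) and
(28), for large cavities of any smooth shape. They show that the conclusion
of [1] fails in the leading order. Under the boundary conditions of [1] the
second-sound lines have widths proportional to $R^{-1}$, and a nearly
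insulating wall gives widths proportional to $R^{-3/2}$.

We start from the linearized two-fluid equations [7] with constant
coefficients. Let $\rho=\rho_n+\rho_s$ be the density, $S=\rho s$ the entropy
per unit volume, $\mu$ the chemical potential and
$\delta\vec J=\rho_n\vec v_n+\rho_s\vec v_s$ the mass flow. Let $\kappa$ be
the heat conductivity and $\eta,\zeta_1,\zeta_2,\zeta_3$ the viscosities, and
put $K=\kappa/T$, $\nu=\eta/\rho_n$. We collect the fields in two columns,
$y=(\delta\mu,\delta T)\tr$ and $\vec U=(\delta\vec J,S\vec v_n)\tr$, and
write $X=(y,\vec U)$. For the time dependence $e^{zt}$, $z=-i\omega$, and
sources $f=(f_y,\vec f_U)$ the equations are
\begin{equation}
\begin{aligned}
&(zC-KP\Delta)y+\nabla\cdot\vec U=f_y,\\
&zB\vec U+\nabla(y-Z\,\nabla\cdot\vec U)+\eta S^{-2}P\rot\rot\vec U=\vec f_U .
\end{aligned}
\end{equation}
Here $e=(0,1)\tr$, $P=ee\tr$, $C=\partial(\rho,S)/\partial(\mu,T)$, and
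\begin{equation}
B=\frac1{\rho_s}\begin{pmatrix}1&-\rho_n/S\\-\rho_n/S&\rho\rho_n/S^2\end{pmatrix},
\quad
Z=\begin{pmatrix}\zeta_3&(\zeta_1-\rho\zeta_3)/S\\
(\zeta_1-\rho\zeta_3)/S&\zeta_*/S^2\end{pmatrix},
\end{equation}
with $\zeta_*=\frac43\eta+\zeta_2-2\rho\zeta_1+\rho^2\zeta_3$. The first line
of (1) contains the mass and entropy balances. The upper component of the
second line is the equation for $\vec v_s=(B\vec U)_1$. Since
$\delta p=\rho\,\delta\mu+S\,\delta T$, adding $\rho$ times the upper
component to $S$ times the lower one gives the momentum balance. Thus (1) is
the system considered in [1].

We assume thermodynamic stability, $\rho_n,\rho_s,S,\kappa,\eta,\zeta_3>0$
and $\zeta_1^2\le\zeta_2\zeta_3$. Then $C$, $B$ and $Z$ are symmetric and
positive definite. The velocity $\vec v_s$ is a gradient, so the solenoidal
part of $\vec U$ is proportional to the column $b=(\rho_n/S,1)\tr$, for which
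$Bb=\rho_ne/S^2$.

On the wall, with outer normal $\vec n$, we require
\begin{equation}
\delta\vec J\cdot\vec n=0,\qquad \vec v_n=0,\qquad
K\partial_n\delta T+H\delta T=0,
\end{equation}
where $HT$ is the Kapitza conductance, $0\le H\le\infty$. The conditions of
[1] correspond to $H=\infty$.

The energy and the rate of dissipation define the forms
\begin{equation}
\begin{aligned}
(X',X)={}&\int(y'^\dagger Cy+\vec U'^\dagger B\vec U)\,dV,\\
Q(X',X)={}&\int\big[K\nabla y_2'^*\cdot\nabla y_2
+(\nabla\cdot\vec U')^\dagger Z\,\nabla\cdot\vec U\\
&\qquad+\eta S^{-2}\rot\vec U_2'^*\cdot\rot\vec U_2\big]dV
+H\oint y_2'^*y_2 .
\end{aligned}
\end{equation}
We write $\|X\|^2=(X,X)$ and $Q(X)=Q(X,X)$. A field is admissible if these
two numbers are finite, $\vec v_s$ is a gradient, and the first two
conditions (3) hold. For $H=\infty$ we also require $y_2=0$ on the wall and
drop the surface integral. The problem (1), (3) means that for all admissible
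$X'$
\begin{equation}
\begin{aligned}
E_z(X',X)&\equiv z(X',X)+Q(X',X)
+\int\big[y'^\dagger\nabla\cdot\vec U-(\nabla\cdot\vec U')^\dagger y\big]dV\\
&=\int X'^\dagger f\,dV\equiv(X',F).
\end{aligned}
\end{equation}
We abbreviate it as $(z+A)X=F$, or $X=Gf$.

This problem is uniquely solvable for every real $\omega\ne0$. Indeed,
$\re E_z(X,X)=Q(X)$, while the imaginary part differs from $-\omega\|X\|^2$
by at most $\mathrm{const}\,\|X\|Q(X)^{1/2}$. Hence
$|E_z(X,X)|\ge\mathrm{const}\,(\|X\|^2+Q(X))$, and the Lax--Milgram lemma
applies. Below we also use $\re z>0$, where the real part alone gives this
bound. The time reversal $\tilde X=(y,-\vec U)$ turns $A$ into its adjoint.
By the fluctuation-dissipation theorem [11], the equilibrium spectral density
of any linear observable is
\begin{equation}
\langle|(F,X)|^2\rangle_\omega=\frac{\Theta}{\pi}\,{\cal S}_F(\omega),\qquad
{\cal S}_F(\omega)=\re\big(F,(A-i\omega)^{-1}F\big),
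\end{equation}
where $\Theta(\omega,T)$ is the mean energy of a quantum oscillator. It is
therefore enough to find $G$.

Let the cavity be a sphere, and let $Y=Y_{nm}$ be real orthonormal spherical
harmonics. We use the complete orthonormal systems of scalar and vector
functions [12]
\begin{equation}
\begin{aligned}
&\phi_\lambda=\phi_{nl}(r)Y\propto j_n(k_\lambda r)Y,\quad
\vec L_\lambda=\nabla\phi_\lambda/k_\lambda, &&j_n'(k_\lambda R)=0,\\
&\vec M_\lambda\propto\rot\big(\vec r\,j_n(k_\lambda r)Y\big),\quad
\vec N_\lambda=\rot\vec M_\lambda/k_\lambda, &&j_n(k_\lambda R)=0,
\end{aligned}
\end{equation}
where $\lambda=\{n,l,m\}$ and the $\phi_\lambda$ include the constant. Among
the vector functions with $n\ge1$ only $\vec M_\lambda$ vanishes on the wall,
because $j_n$ and $j_n'$ have no common positive zeros.

Consider first an auxiliary problem, in which $H=0$ and the tangential part
of $\vec v_n$ on the wall is allowed to be any surface gradient. The
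solvability argument is unchanged, since the divergence and the curl of a
field tangent to the sphere control all its first derivatives in $L^2$ [13].
Integration by parts shows that the functions (7) diagonalize this problem.
Put $q=k^2$ and
\[
\alpha=zC+qKP,\qquad \beta=zB+qZ,\qquad \Gamma(q)=(\beta\alpha+q)^{-1}.
\]
The longitudinal amplitudes obey $\alpha y-kU=f_y$ and $\beta U+ky=f_U$, so
that
\begin{equation}
y=\Gamma(\beta f_y+kf_U),\qquad U=\Gamma\tr(\alpha f_U-kf_y),
\end{equation}
and the amplitudes of $\vec M_\lambda$ and $\vec N_\lambda$ are
\begin{equation}
U=\frac{S^2\,b\,b\tr f_U}{\rho_n(z+\nu k^2)} .
\end{equation}
Equations (8) and (9) give the auxiliary Green function $G^0$. It is the bulk
response taken at discrete wave numbers.

The determinant $D(q)=\det(\beta\alpha+q)$ is a cubic polynomial with leading
coefficient $K(Z_{22}+zC_{11}\det Z)\ne0$. For weak dissipation two of its
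roots describe first and second sound. The third is close to $-1/\ell^2$,
where $\ell^2=KZ_{22}=\kappa\zeta_*/TS^2$, and describes the surface mode
mentioned above. No root lies on the half-line $q\ge0$. Indeed,
$D(0)=z^4\det BC$, and for $k>0$ the homogeneous amplitude equations imply
$K|y_2|^2+U^\dagger ZU=0$, whence $U=0$ and $y=0$.

We now restore the true wall. The problem separates in $n,m$. For each
harmonic, the auxiliary and true problems differ only through the two numbers
\begin{equation}
\tau_1X=\frac1R\oint y_2Y,\qquad
\tau_2X=\frac1{pR}\oint\vec U_2\cdot\nabla Y,\qquad
p=\frac{\sqrt{n(n+1)}}R .
\end{equation}
Admissibility requires $\tau_2X=0$, and the surface term of $Q(X)$ is
$H|\tau_1X|^2$. Let $\xi_i$ solve the auxiliary problem with the right side
of (5) replaced by $(\tau_iX')^*$. These are the fields of a surface heat
source and of a surface traction. The longitudinal amplitudes of these
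sources are $f_y=eR\phi_{nl}(R)$ for $i=1$ and
$f_U=epR\phi_{nl}(R)/k_\lambda$ for $i=2$.

The sums over $l$ can be carried out. For a rational function $\Phi(q)$
define
\begin{equation}
\br{\Phi}(r)=\sum_{D(q_j)=0}\ \operatorname*{Res}_{q=q_j}\
\Phi(q)\,\frac{j_n(\sqrt q\,r)}{\sqrt q\,j_n'(\sqrt q\,R)} .
\end{equation}
This sum has at most three terms. The last fraction solves the radial
Helmholtz equation and has unit derivative at $r=R$. By Green's formula it
equals $R^2\sum_l\phi_{nl}(r)\phi_{nl}(R)/(k_\lambda^2-q)$. If $\Phi$
vanishes at infinity and has no poles other than the $q_j$, its expansion in
partial fractions gives
\begin{equation}
R^2\sum_l\Phi(k_\lambda^2)\phi_{nl}(r)\phi_{nl}(R)=\br{\Phi}(r).
\end{equation}
We need (12) for $\Gamma e$, $\Gamma\tr e$, $\Gamma\beta e$ and
$\Gamma\tr\alpha e/q$. All of them vanish at infinity. In fact,
$\Gamma=O(1/q)$ because its cofactors are at most quadratic. The matrix
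$\Gamma\beta$ is thus bounded; it is symmetric and satisfies
$(\alpha+q\beta^{-1})\Gamma\beta=1$, so $\Gamma\beta e=O(1/q)$. From (8) we
get
\begin{equation}
\xi_1=\frac1R\Big(\br{\Gamma\beta e}Y,\ -\nabla\big(\br{\Gamma\tr e}Y\big)\Big).
\end{equation}

The field $\xi_2$ has two further contributions. First,
$\Gamma\tr\alpha e/q$ has a pole at $q=0$ with residue $S^2b/z\rho_n$. It adds
$(S^2bp/z\rho_nn)\nabla[(r/R)^nY]$ to $\vec U$. Second, there is the
solenoidal part $b\vec V$, where
\[
\vec V=\frac{S^2}{z\rho_npR^2}\rot\rot
\Big\{\vec r\,Y\Big[\frac{j_n(k_vr)}{j_n(k_vR)}-\frac{r^n}{R^n}\Big]\Big\},
\qquad k_v^2=-\frac z\nu .
\]
This is verified directly: $z\vec V+\nu\rot\rot\vec V$ is a gradient, and on
the wall $V_r=0$ and $\eta S^{-2}\rot\vec V\times\vec n=\nabla Y/pR$. Since
$\rot\rot(\vec r\,r^nY)=(n+1)\nabla(r^nY)$, the two terms with $r^n$ cancel,
and
\begin{equation}
\xi_2=\frac pR\Big(\br{\Gamma e}Y,\
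\nabla\big(\br{\Gamma\tr\alpha e/q}Y\big)
+\frac{S^2b}{z\rho_np^2R}\rot\rot\frac{\vec r\,Yj_n(k_vr)}{j_n(k_vR)}\Big).
\end{equation}

The field $X=G^0f-m_1\xi_1-m_2\xi_2$ solves (5) as soon as $\tau_1X=m_1/H$
and $\tau_2X=0$. By time reversal,
$\tau_1G^0f=\int\tilde\xi_1\tr f\,dV$ and
$\tau_2G^0f=-\int\tilde\xi_2\tr f\,dV$. The two conditions therefore read
$\sum_jW_{ij}m_j=\int\tilde\xi_i\tr f\,dV$, where (13) and (14) give
\begin{equation}
\begin{aligned}
&W_{11}=H^{-1}+\br{e\tr\Gamma\beta e}(R),\qquad
W_{12}=W_{21}=p\,\br{e\tr\Gamma e}(R),\\
&W_{22}=-p^2\br{e\tr\Gamma\tr\alpha e/q}(R)
-\frac{S^2}{z\rho_nR}\Big[1+\frac{k_vR\,j_n'(k_vR)}{j_n(k_vR)}\Big].
\end{aligned}
\end{equation}
For $H=0$ the first row and column are omitted, and for $n=0$ the second.
The matrix $W$ is invertible. If $Wm=0$, then $m_1\xi_1+m_2\xi_2$ solves the
homogeneous true problem and must vanish, so $m=0$ by the independence of
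$\tau_1$ and $\tau_2$. We arrive at a resolvent formula of Krein's type,
valid at every real $\omega\ne0$:
\begin{equation}
G(\vec r,\vec r\,')=G^0(\vec r,\vec r\,')
-\sum_{n,m}\sum_{i,j}\xi_i(\vec r)\,(W^{-1})_{ij}\,\tilde\xi_j\tr(\vec r\,').
\end{equation}

Together with (6), this determines all the spectral densities. Write
$\delta\rho=\chi\tr y$ with $\chi=(C_{11},C_{12})\tr$, and let $d_n(r)$ be the
column with entries $\br{\chi\tr\Gamma\beta e}(r)$ and
$p\,\br{\chi\tr\Gamma e}(r)$. Let $\vec\xi_i^{\,J}$ be the mass-flow component
of $\xi_i$. Then
\begin{equation}
\begin{aligned}
\langle\delta\rho(\vec r)\delta\rho(\vec r\,')\rangle_\omega
=\frac\Theta\pi\re\Big\{&\sum_\lambda(\chi\tr\Gamma\beta\chi)_{q=k_\lambda^2}\,
\phi_\lambda(\vec r)\phi_\lambda(\vec r\,')\\
&-\sum_n\frac{2n+1}{4\pi R^2}P_n(\cos\vartheta)\,d_n\tr(r)W^{-1}d_n(r')\Big\},
\end{aligned}
\end{equation}
\begin{equation}
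\begin{aligned}
\langle\delta\vec J(\vec r)\delta\vec J(\vec r\,')\rangle_\omega
=\frac\Theta\pi\re\Big\{&\sum_\lambda(\Gamma\tr\alpha)_{11}\big|_{q=k_\lambda^2}
\vec L_\lambda\vec L_\lambda'
+\sum_\lambda\rho_n\frac{\vec M_\lambda\vec M_\lambda'
+\vec N_\lambda\vec N_\lambda'}{z+\nu k_\lambda^2}\\
&+\sum_{n,m}\sum_{i,j}\vec\xi_i^{\,J}(\vec r)(W^{-1})_{ij}
\vec\xi_j^{\,J}(\vec r\,')\Big\}.
\end{aligned}
\end{equation}
Here $P_n$ is the Legendre polynomial, $\vartheta$ is the angle between
$\vec r$ and $\vec r\,'$, and primed vector functions are taken at
$\vec r\,'$. The series converge after integration with square-integrable
weights, as in (6). The sums over $\lambda$ have the form proposed in [1],
with the wave numbers (7) and with $\rho_n$ in place of $\rho$ in the
transverse part, as equipartition requires. The terms with $W^{-1}$ are
missing in [1]. They are absent only for radial motion inside an insulating
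wall.

We next show that these terms matter even when $R$ is large. The spherical
shape is not needed for this. Let the cavity be a fixed bounded domain with
smooth boundary, enlarged $R$ times. We divide lengths and times by $R$. Then
$K$, $Z$ and $\eta$ acquire the factor $\ep=1/R$, $H$ is unchanged, and
$\omega$ stands for $\omega R$. We denote the operator by $A_\ep$ and keep the
weight $F$ fixed in the new variables. The candidate limit $A_0$ is the
ideal liquid with an absorbing wall:
\begin{equation}
\begin{aligned}
&zCy+\nabla\cdot\vec U=f_y,\qquad zB\vec U+\nabla y=\vec f_U,\\
&\vec U\cdot\vec n=H_*Py\ \text{ on the wall},\qquad H_*^{-1}=H^{-1}+\ell/K .
\end{aligned}
\end{equation}
Eliminating $\vec U$ gives an elliptic system for $y$ with a Robin condition.
It is coercive at $z=1$, has smooth solutions for smooth data, and obeys the
Fredholm alternative at $z=-i\omega\ne0$.

Two boundary layers connect (19) with (3). Let $d$ be the distance to the
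wall and $\vec n=-\nabla d$. Functions given on the wall are continued as
constants along the normals and cut off smoothly at a fixed small distance.
For a scalar $g$ and a tangent vector $\vec w$ put $\psi=ge^{-d/\ep\ell}$ and
\begin{equation}
X^{\rm h}[g]=\big(-Ze\,\psi/\ell,\ -e\,\ep\ell\nabla\psi\big),\quad
X^{\rm v}[\vec w]=\big(0,\ b\rot(d\,e^{-d/\sqrt\ep}\,\vec n\times\vec w)\big).
\end{equation}
The field $X^{\rm h}$ has norm $O(\ep^{1/2})$. On the wall it has
$\vec U\cdot\vec n=-eg$, $y_2=-\ell g/K$ and a tangential velocity $O(\ep)$.
It satisfies $\vec U=\ep KP\nabla y$ exactly, and
$y-\ep Z\nabla\cdot\vec U=-Ze(1-\ep^2\ell^2\Delta)\psi/\ell$ has $L^2$ norm
$O(\ep^{3/2})$. Apart from the term with $H$, its contribution to
$E_z(X',\cdot)$ is therefore
\[
-\oint y_2'^*g+O(\ep^{1/2})\big(\|X'\|+Q(X')^{1/2}\big).
\]
The field $X^{\rm v}$ is solenoidal and has $\vec U=b\vec w$ on the wall.
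Both $\vec U$ and $\ep\rot\rot\vec U$ have norm $O(\ep^{1/4})$, so it
contributes $O(\ep^{1/4})\|X'\|$.

Take a smooth $F$ and put $X_0=(1+A_0)^{-1}F$ and $g=H_*y_{0,2}$. Let
$X^{\rm a}=X_0+X^{\rm h}[g]+X^{\rm v}[\vec w]$, with $\vec w$ chosen to cancel
the tangential part of $\vec U_2$ on the wall. This field is admissible. For
$H>0$ its boundary temperature is $y_{0,2}-\ell g/K=g/H$, so the term with $H$
in (5) cancels $-\oint y_2'^*g$. For $H=0$ or $H=\infty$ both terms are absent.
The bulk dissipation of $X_0$ contributes $O(\ep^{1/2})Q(X')^{1/2}$. Hence
\[
|E_1(X',X^{\rm a})-(X',F)|\le\mathrm{const}\,\ep^{1/4}
\big(\|X'\|^2+Q(X')\big)^{1/2}.
\]
Setting $X'=X^{\rm a}-(1+A_\ep)^{-1}F$ and taking the real part, we find
\begin{equation}
\|(1+A_\ep)^{-1}F-(1+A_0)^{-1}F\|=O(\ep^{1/4}).
\end{equation}
These operators have norm at most one, so they converge on every $F$. By time
reversal their adjoints do so too.

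To pass to real frequencies, suppose that $\omega_\ep\to\omega\ne0$, that
$X_\ep$ is bounded, and that $(A_\ep-i\omega_\ep)X_\ep\to F$. We need two
facts about any weak limit point $X$ of $X_\ep$.

(i) It satisfies $(A_0-i\omega)X=F$. This follows from
$X_\ep=(1+A_\ep)^{-1}[F+(1+i\omega)X_\ep+o(1)]$ and the convergence of the
adjoints.

(ii) If $F=0$ and $\|X_\ep\|=1$, then $X\ne0$. To see this, put $X'=(y_\ep,0)$
and $X'=(0,\vec U_\ep)$ in (5). The sum of the real parts gives
$Q(X_\ep)\to0$. The difference of the imaginary parts gives
$\|(y_\ep,0)\|^2\to\frac12$. Let $\|\cdot\|_{-1}$ be the norm dual to that of
the Sobolev space $W^{1,2}_0$. In this norm the viscous terms of the second
equation (1) are $O\big((\ep Q(X_\ep))^{1/2}\big)$, and sequences bounded in
$L^2$ have convergent subsequences. Thus $y_\ep$ and $\nabla y_\ep$ converge in
this norm along a subsequence. Ne\v cas' inequality
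$\|y\|_{L^2}\le\mathrm{const}\,(\|y\|_{-1}+\|\nabla y\|_{-1})$ [13] shows that
$y_\ep$ converges in $L^2$, and its limit is not zero.

Let $\omega\ne0$ be a real frequency at which (19) has no undamped free
oscillation. By (i) and (ii), $(A_\ep-i\omega)^{-1}$ stays bounded as
$\ep\to0$. Applying (i) once more, we obtain, for any shape and any $F$,
\begin{equation}
\lim_{\ep\to0}{\cal S}_F(\omega)=\re\big(F,(A_0-i\omega)^{-1}F\big)
=H_*\oint|y_2|^2,
\end{equation}
where $y$ solves (19). In the original units the right side depends on
frequency only through $\omega R$. Every line damped by the wall in (19) thus
has a width proportional to $R^{-1}$.

For the sphere the limit is elementary; we write it in the original units.
Define the sound speeds $u_j$ and real columns $c_j$ by
$B^{-1}c_j=u_j^2Cc_j$ and $c_i\tr Cc_j=\delta_{ij}$. Put $t_j=e\tr c_j$,
$x_j=\omega R/u_j$ and $a_j=H_*t_j^2/u_j$. Without dissipation
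$\Gamma\beta=\sum_jz\,c_jc_j\tr/(z^2+qu_j^2)$ is imaginary. We repeat the
derivation of (16) with $\tau_1$ alone. The scalar part of $\xi_1$ is
$-i\Psi_nY/R$, and $W=(1-i\Sigma_n)/H_*$, where
\[
\Psi_n(r)=\sum_{j=1}^2\frac{c_jt_j\,j_n(\omega r/u_j)}{u_j\,j_n'(x_j)},\qquad
\Sigma_n=\sum_{j=1}^2a_j\frac{j_n(x_j)}{j_n'(x_j)} .
\]
The limiting spectral density is
\begin{equation}
\langle y(\vec r)y\tr(\vec r\,')\rangle_\omega=\frac{\Theta H_*}{4\pi^2R^2}
\sum_n(2n+1)P_n(\cos\vartheta)\frac{\Psi_n(r)\Psi_n\tr(r')}{1+\Sigma_n^2}.
\end{equation}
If the thermal expansion is not zero, then $t_1t_2\ne0$. An undamped
oscillation must have $y_2=0$ and $\partial_ny=0$ on the wall, which requires
$j_n'(x_1)=j_n'(x_2)=0$ for some $n$. Apart from countably many values of
$u_1/u_2$, all lines of both sounds then follow the $R^{-1}$ law.

If the thermal expansion is neglected, then $t_1=0$, $t_2^2=T/\rho c_v$ and
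$u_2^2=\rho_ss^2T/\rho_nc_v$, with $c_v$ the specific heat. At the centre of
the sphere the kernel (23) gives, with $x=x_2$ and $a=a_2$,
\begin{equation}
\langle\delta T^2\rangle_\omega=\frac{\Theta T\omega^2}{4\pi^2\rho c_vu_2^3}\;
\frac{a}{(\cos x-x^{-1}\sin x)^2+a^2\sin^2x}.
\end{equation}
The first factor is the bulk spectral density. For large $x$ the second
becomes $a/(\cos^2x+a^2\sin^2x)$. This is a Poisson kernel, that is, a sum of
equally spaced Lorentzians. Their half-width, and the value of $a$ for the
wall of [1], are
\begin{equation}
\Delta\omega=\frac{u_2}{2R}\ln\Big|\frac{1+a}{1-a}\Big|,\qquad
a^2\big|_{H=\infty}=\frac{\rho_n\kappa}{\rho_sc_v\zeta_*}.
\end{equation}
This $a^2$ is the ratio of the thermal to the viscous part of the bulk
attenuation of second sound, Eq.~(14) of [1]. The width does not decrease when
all the dissipative coefficients are reduced in the same proportion. At $a=1$
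the high overtones disappear from (24) altogether.

It remains to resolve the lines of an insulating or nearly insulating wall,
which are sharp on the scale of (22). We return to the scaled cavity of
arbitrary shape and put $H=\ep^{1/2}H'$ with $H'\ge0$ fixed. Statements (21),
(i) and (ii) remain true with $H_*=0$, since the extra surface term is
$O(\ep^{1/4})Q(X')^{1/2}$. Let $\omega_0\ne0$ be an eigenfrequency of $A_0$,
let $z_0=-i\omega_0$, and let $\Pi$ be the orthogonal projector on its
eigenspace $\cal N$. This space is spanned by the fields
$(c_j\phi,\,-B^{-1}c_j\nabla\phi/z_0)$, where $\phi$ is a Neumann eigenfunction
with wave number $|\omega_0|/u_j$.

We treat the viscous layer by the method used for ordinary fluids in [5].
Take $X_0\in\cal N$, and let $\vec u$ be the boundary value of $\vec U_{0,2}$.
With $\delta=(\ep\nu/z_0)^{1/2}$, $\re\delta>0$, put
\[
\vec V=\delta\rot(e^{-d/\delta}\,\vec n\times\vec u)
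=e^{-d/\delta}\big[-\vec u+\delta\rot(\vec n\times\vec u)\big].
\]
This solenoidal field has norm $O(\ep^{1/4})$, and
$(z_0-\ep\nu\Delta)\vec V$ has norm $O(\ep^{3/4})$. Its normal component on
the wall is $\delta$ times the surface divergence $\nabla_s\cdot\vec u$. To
compensate this flux and the heat flux, we look for a smooth solution $X_1$
of the ideal equations at $z=z_0$, with a right side $F_1\in\cal N$ and with
\[
\vec U_1\cdot\vec n=eH'y_{0,2}-b\,(\nu/z_0)^{1/2}\,\nabla_s\cdot\vec u .
\]
Here $\vec U_1$ denotes the whole column belonging to $X_1$. By the Fredholm
alternative, $X_1$ exists if and only if
$(X',F_1)=\oint y'^\dagger\vec U_1\cdot\vec n$ for all $X'\in\cal N$. We
integrate by parts along the wall and use
$\nabla(b\tr y')^*=z_0\rho_nS^{-2}\vec U_2'^*$. The condition becomes
$F_1=\Lambda X_0$, where the matrix $\Lambda$ on $\cal N$ is defined by
\begin{equation}
(X',\Lambda X)=\oint\Big[H'\,\delta T'^*\delta T
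+\sqrt{z_0\rho_n\eta}\;\vec v_n'^*\cdot\vec v_n\Big].
\end{equation}

Now let
\[
X^{\rm a}=X_0+\ep^{1/2}X_1+(0,b\vec V)+\ep^{1/2}X^{\rm h}[H'y_{0,2}]
+X^{\rm v}[\vec w].
\]
The normal fluxes cancel on the wall, and $\vec w=O(\ep^{1/2})$ removes the
remaining tangential velocity. The surface term $H\oint y_2'^*y_{0,2}$ is
cancelled by $X^{\rm h}$. For $z=z_0+\ep^{1/2}$ the estimates above give
\[
E_z(X',X^{\rm a})-\ep^{1/2}\big(X',(1+\Lambda)X_0\big)
=O(\ep^{3/4})\|X'\|+O(\ep^{1/2})Q(X')^{1/2}.
\]
Since $\re E_z(X',X')=\ep^{1/2}\|X'\|^2+Q(X')$, the argument that led to (21)
yields
\begin{equation}
{\cal R}_\ep F\equiv\ep^{1/2}(z_0+\ep^{1/2}+A_\ep)^{-1}F
=(1+\Lambda)^{-1}F+O(\ep^{1/4}),\qquad F\in\cal N .
\end{equation}
Also $\|{\cal R}_\ep\|\le1$. Time reversal of (27) at $-\omega_0$ gives the
same formula for the adjoints of ${\cal R}_\ep$ and $\Lambda$.

Finally, let $\omega=\omega_0+\ep^{1/2}\sigma$, with $\sigma$ real and
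$\Lambda-i\sigma$ invertible. Suppose that $X_\ep$ is bounded and
$\ep^{-1/2}(A_\ep-i\omega)X_\ep\to F$. By (i), a weak limit point $X$ lies in
$\cal N$. We have $X_\ep={\cal R}_\ep[F+(1+i\sigma)X_\ep+o(1)]$. Taking scalar
products with elements of $\cal N$ and using the adjoint of (27), we get
$(\Lambda-i\sigma)X=\Pi F$. For $F=0$ this and (ii) show that
$\ep^{1/2}(A_\ep-i\omega)^{-1}$ is bounded. For general $F$ it then gives the
line shape in a cavity of any smooth form:
\begin{equation}
\lim_{\ep\to0}\ep^{1/2}{\cal S}_F(\omega_0+\ep^{1/2}\sigma)
=\re\big(\Pi F,(\Lambda-i\sigma)^{-1}\Pi F\big).
\end{equation}
A nondegenerate line with $\re\Lambda>0$ is thus a Lorentzian, of half-width
$R^{-3/2}\re\Lambda$ in the original units.

For the sphere, let $\omega_0=u_j\gamma/R$ with $j_n'(\gamma)=0$, and suppose
that the other sound has no line with the same $n$ and $\omega_0$. A
normalized Neumann function has $\oint\phi^2=2\gamma^2/R[\gamma^2-n(n+1)]$ and
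$\oint|\nabla\phi|^2=p^2\oint\phi^2$. The corresponding element of $\cal N$
has squared norm 2. Equation (26) then gives, in the original units,
\begin{equation}
\Delta\omega=\frac{Ht_j^2\gamma^2+w_j\,n(n+1)\sqrt{\omega_0\nu/2}}
{R\,[\gamma^2-n(n+1)]},\qquad
w_j=\frac{S^2(b\tr c_j)^2}{\rho_nu_j^2}.
\end{equation}
The line is shifted downwards by the viscous part of this half-width. The
factor $w_j$ is the share of the normal component in the kinetic energy of
the wave. Without thermal expansion $w_1=\rho_n/\rho$ and $w_2=\rho_s/\rho$.
With $w_j=1$ the viscous term becomes the known one for an ordinary fluid [3].

We have found the fluctuation spectra of helium II in a sphere with no
approximation beyond linear two-fluid hydrodynamics. Each harmonic consists
of a bulk spectrum at discrete wave numbers and a wall term of rank at most
two, which couples the two sounds, the surface mode and the viscous wave. In
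a large cavity of any smooth shape the wall produces widths of order $R^{-1}$
if it conducts heat, and of order $R^{-3/2}$ if it is nearly insulating. Both
exceed the bulk widths of [1] by an unbounded factor. These results concern
the hydrodynamic model. If $\ell$ is not large compared with the mean free
path of the excitations, the value $\ell/K$ in (19) is only an estimate for
real helium, and $H_*T$ should be regarded as the measured conductance of the
wall.

\vspace*{3mm}
{\large\bf\flushleft References\par}
\vspace*{2mm}
\noindent
1. A.V.Kirilyuk and A.V.Zvelindovsky, arXiv:cond-mat/0201034 (2002).\\
2. A.V.Zvelindovsky and A.V.Zatovsky, Nuovo Cimento D, 19(1997) 725.\\
3. M.R.Moldover, J.B.Mehl and M.Greenspan, J.Acoust.Soc.Am., 79(1986) 253.\\
4. M.Bruneau, Ph.Herzog, J.Kergomard and J.D.Polack, Wave Motion, 11(1989) 441.\\
5. B.Desjardins, E.Grenier, P.-L.Lions and N.Masmoudi, J.Math.Pures Appl.,
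78(1999) 461.\\
6. K.Schmidt and A.Th\"ons-Zueva, arXiv:1905.08585 (2019).\\
7. I.M.Khalatnikov, Introduction to the Theory of Superfluidity, Benjamin,
New York, 1965.\\
8. L.A.Melnikovsky, arXiv:0707.0083 (2007).\\
9. W.M.Saslow, Phys.Lett. A, 35(1971) 241.\\
10. M.Grabinski and M.Liu, Phys.Rev. B, 40(1989) 8720.\\
11. S.M.Rytov, Yu.A.Kravtsov and V.I.Tatarsky, Introduction to Statistical
Radiophysics, Vol.2, Nauka, Moscow, 1978 (in Russian).\\
12. P.M.Morse and H.Feshbach, Methods of Theoretical Physics, Vol.2,
McGraw-Hill, New York, 1953.\\
13. V.Girault and P.-A.Raviart, Finite Element Methods for Navier--Stokes
Equations, Springer, Berlin, 1986, Ch.~I.

\end{document}
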